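\documentclass[aps,prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Comments on strong field lensing by Damour-Solodukhin wormholes:\\
spin produces power-law rings and images without fine tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a Comment on the work of \"{O}vg\"{u}n \cite{Ovgun}, Bhattacharya and
Karimov \cite{BK} gave the coefficients of Bozza's deflection law \cite{Bozza}
\begin{equation}
\widehat{\alpha}=-\overline{a}\log\left(\frac{b}{b_{m}}-1\right)+\overline{b},
\qquad \overline{a}=\frac{1}{\sqrt{1-2\lambda^{2}}},  \label{bozza}
\end{equation}
for the static Damour-Solodukhin wormhole \cite{DS} (see also
\cite{Nandi,Shaikh}). Under this law, successive images fade exponentially,
as they do for a Kerr black hole \cite{Johnson,GL}. Tsukamoto
\cite{Tsu20,Tsu26} found that at the single value $\lambda^{2}=1/2$ the
logarithm is replaced by $|b/b_{m}-1|^{-1/4}$. For the Kerr-like wormhole of
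Bueno \textit{et al} \cite{Bueno}, Hsieh, Lee and Lin \cite{HLL} worked out
the strong deflection of equatorial rays. They too found a power law at just
one value of $\lambda$ for each spin and sense of rotation. The power laws of
degenerate photon spheres \cite{IST} and extremal black holes \cite{FBG}
likewise require tuned parameters. Off the equator, Kasuya and Kobayashi
\cite{KK} showed that the shadow edge of the Kerr-like wormhole can consist of
a Kerr arc and a throat arc (see also \cite{Amir,Xia}).

Our aim is to treat all rays in the Kerr-like wormhole, for every spin $0<a<M$
and every distant observer off the axis. The exponential law turns out to fail
on an \textit{open} set of parameters, owing to the points where the two arcs
meet. First, we determine exactly when it fails, and show that the area of the
rings of order $n$ and higher then falls as $n^{-6}$ (as $n^{-5}$ in the
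borderline case). We find the coefficient of $n^{-6}$ and show that, in the
limit, exactly $8/9$ of this area displays the other side of the wormhole.
Second, we show that a point source generically has infinitely many images
whose magnifications fall no faster than $n^{-6}$, and that this exponent is
sharp.

The metric of \cite{Bueno} is, in geometric units,
\begin{equation}
ds^{2}=-\left(1-\frac{2Mr}{\Sigma}\right)dt^{2}
-\frac{4Mar\sin^{2}\theta}{\Sigma}dt\,d\varphi
+\frac{\Sigma}{\widehat{\Delta}}dr^{2}+\Sigma d\theta^{2}
+\left(r^{2}+a^{2}+\frac{2Ma^{2}r\sin^{2}\theta}{\Sigma}\right)
\sin^{2}\theta\,d\varphi^{2},  \label{metric}
\end{equation}
where $\Sigma=r^{2}+a^{2}\cos^{2}\theta$, $\Delta=r^{2}-2Mr+a^{2}$,
$\widehat{\Delta}=\Delta-2M\lambda^{2}r$ and $\lambda>0$. Two copies of the
region $r\geq r_{t}$ are joined at the throat
$r_{t}=M(1+\lambda^{2})+\sqrt{M^{2}(1+\lambda^{2})^{2}-a^{2}}$. A ray of unit
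energy, angular momentum $\xi$ and Carter constant $\eta$ obeys \cite{Amir,KK}
\begin{align}
\left(\frac{dr}{d\tau}\right)^{2}&=\frac{(r-r_{t})R(r)}{w(r)^{2}},\qquad
w^{2}=\frac{\Delta}{r-a^{2}/r_{t}},  \label{radial}\\
R&=P^{2}-\kappa\Delta
=r^{4}+(a^{2}-\xi^{2}-\eta)r^{2}+2M\kappa r-a^{2}\eta,  \label{R}\\
\left(\frac{d\cos\theta}{d\tau}\right)^{2}
&=\eta-(\eta+\xi^{2}-a^{2})\cos^{2}\theta-a^{2}\cos^{4}\theta
=a^{2}(u_{+}-\cos^{2}\theta)(\cos^{2}\theta-u_{-}),  \label{polar}\\
\frac{d\varphi}{d\tau}&=\Omega(r)+\frac{\xi}{\sin^{2}\theta},\qquad
\Omega=\frac{aP}{\Delta}-a.  \label{azim}
\end{align}
Here $P=r^{2}+a^{2}-a\xi$, $\kappa=\eta+(\xi-a)^{2}$, and $\Sigma\,d\tau$ is the
element of affine parameter. An observer at infinity with inclination
$0<\theta_{o}\leq\pi/2$ sees the ray at the screen point $(\alpha,\beta)$ given
by
\begin{equation}
\alpha=-\frac{\xi}{\sin\theta_{o}},\qquad
\beta^{2}=B(\xi,\kappa)\equiv\kappa-
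\left(\frac{\xi}{\sin\theta_{o}}-a\sin\theta_{o}\right)^{2}.  \label{screen}
\end{equation}

Let $r_{0}$ be the largest real root of $(r-r_{t})R$. It is a multiple root on
the shadow edge. Elsewhere the ray is either \textit{reflected}
($r_{0}>r_{t}$, label $+$) or \textit{transmitted} from the other side
($r_{0}=r_{t}$, label $-$). Its total duration in $\tau$ and, for $\eta>0$, the
interval between its equatorial crossings are
\begin{equation}
T=2\int_{r_{0}}^{\infty}\frac{w\,dr}{\sqrt{(r-r_{t})R}},\qquad
G=\int_{0}^{\pi}\frac{d\psi}{a\sqrt{u_{+}\sin^{2}\psi-u_{-}}}
=\frac{2K(u_{+}/u_{-})}{a\sqrt{-u_{-}}},  \label{TG}
\end{equation}
where $K(m)=\int_{0}^{\pi/2}(1-m\sin^{2}\psi)^{-1/2}d\psi$. The \textit{order}
$N$ of the ray is its number of equatorial crossings. Thus $|N-T/G|\leq1$ for
$\eta>0$, and $N=0$ otherwise. We write $A_{n}^{\pm}$ for the screen area filled
by reflected or transmitted rays with $N\geq n$. It is proportional to the flux
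carried by these rays when the corresponding sky is uniformly bright. For a
point source at infinity in the direction $(\theta_{s},\varphi_{s})$, the
magnification of an image is, up to the usual distance factor,
$\mu=|\partial(\alpha,\beta)/\partial(\cos\theta_{s},\varphi_{s})|$.

The results are expressed through the solution of
$R(r_{t})=R^{\prime}(r_{t})=0$ given by
\begin{equation}
P_{*}=\frac{2r_{t}\Delta_{*}}{r_{t}-M},\qquad
\xi_{*}=\frac{r_{t}^{2}+a^{2}-P_{*}}{a},\qquad
\kappa_{*}=\frac{P_{*}^{2}}{\Delta_{*}},\qquad
k\equiv\frac{R_{*}^{\prime\prime}}{2}
=\frac{4r_{t}\left[(r_{t}-M)^{3}+M(M^{2}-a^{2})\right]}{(r_{t}-M)^{2}}.
\label{star}
\end{equation}
A star always means evaluation at $(r_{t},\xi_{*},\kappa_{*})$. We call this
solution the \textit{marginal orbit}. It corresponds to two, one or no
\textit{marginal points} on the screen according as $B_{*}$ is positive, zero or
negative.

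\medskip
\textbf{Result 1 (rings).} \textit{If $B_{*}>0$, then as $n\rightarrow\infty$}
\begin{equation}
A_{n}^{+}=\frac{\mathcal{C}}{n^{6}}\left[1+O(n^{-1})\right],\qquad
A_{n}^{-}=\frac{8\,\mathcal{C}}{n^{6}}\left[1+O(n^{-1})\right],  \label{main}
\end{equation}
\textit{where}
\begin{equation}
\mathcal{C}=\frac{10240}{27}\,
\frac{J\,w_{*}^{6}}{a\,r_{t}\,\Delta_{*}\,k\,G_{*}^{6}\sqrt{B_{*}}\,\sin\theta_{o}},
\qquad J=\int_{0}^{1}K(m)^{6}dm\simeq191.3.  \label{const}
\end{equation}
\textit{If $B_{*}=0$, both $n^{5}A_{n}^{\pm}$ have finite positive limits. If
$B_{*}<0$, then $A_{n}^{\pm}=O(e^{-cn})$ for some $c>0$.}

\medskip
\textbf{Result 2 (images).} \textit{Let $B_{*}>0$, and let $\omega_{*}$ be the
azimuth gained by the marginal orbit in one polar period.}

\textit{(i) If $\omega_{*}/2\pi$ is irrational, every source with
$\cos^{2}\theta_{s}<u_{+*}$, on either side of the wormhole, has a sequence of
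images with $N\rightarrow\infty$ and $\mu\geq cN^{-6}$ for some $c>0$.}

\textit{(ii) For each spin, $\omega_{*}/2\pi$ is irrational for all but
countably many $\lambda$.}

\textit{(iii) For almost every source direction, the total magnification of the
images with $N\geq n$ is $O(n^{-6}\log^{2}n)$. The exponent in (i) is therefore
sharp.}
\medskip

Observe that $B_{*}>0$ is an inequality and involves no tuning. For an
equatorial observer,
$B_{*}=\eta_{*}=r_{t}^{3}[4a^{2}M-r_{t}(r_{t}-3M)^{2}]/[a^{2}(r_{t}-M)^{2}]$.
This is positive when $r_{t}$ lies between the radii $r_{1},r_{2}$ of the direct
and retrograde circular photon orbits. Since $\Delta=r(r-M)^{2}/4M$ at those
radii, the condition reads
\begin{equation}
\lambda_{1}<\lambda<\lambda_{2},\qquad
\lambda_{i}=\frac{r_{i}-M}{2\sqrt{2}M},\qquad
r_{1,2}=2M\left\{1+\cos\left[\frac{2}{3}\arccos\left(\mp\frac{a}{M}\right)\right]\right\}.
\label{window}
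\end{equation}
This is the range in which the shadow has two arcs \cite{KK}, and its end points
are the tuned values of \cite{HLL}. Table \ref{tab} shows how it widens with
spin. Within it, Eqn.(\ref{polar}) gives $B_{*}>0$ precisely when
$\cos^{2}\theta_{o}<u_{+*}$. As $\xi_{*}$ changes sign within the range, and
$u_{+*}=1$ when $\xi_{*}=0$, every off-axis observer has $B_{*}>0$ on some
interval of $\lambda$.

\begin{table}[!ht]
\begin{tabular}{|c|c|c|}
\hline
$a/M$ & $\lambda_{1}$ & $\lambda_{2}$ \\ \hline
$0$ (static) & $0.707$ & $0.707$ \\
$0.1$ & $0.665$ & $0.747$ \\
$0.5$ & $0.476$ & $0.895$ \\
$0.9$ & $0.197$ & $1.029$ \\
$0.99$ & $0.059$ & $1.058$ \\ \hline
\end{tabular}
\caption{End points of the range (\ref{window}), in which an equatorial observer
sees the $n^{-6}$ law.}
\label{tab}
\end{table}

We now give the derivations, with $M=1$. The letters $c$ and $C$ stand for
positive constants that may depend on the fixed parameters and may change from
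line to line.

We begin by showing that \textit{outside any fixed neighborhoods of the marginal
points, the rays with $N\geq n$ fill an area $O(e^{-cn})$}. A multiple root
$r\geq r_{t}$ of $R$ satisfies $P^{2}=\kappa\Delta$ and $2rP=(r-1)\kappa$. The
case $\kappa=0$ is excluded on the screen, since Eqn.(\ref{screen}) would give
$P=r^{2}+a^{2}\cos^{2}\theta_{o}>0$. Hence the relations (\ref{star}) hold with
$r$ in place of $r_{t}$, and in particular $R^{\prime\prime}>0$. It follows that
the quintic $(r-r_{t})R$ has a root of multiplicity three or more in
$[r_{t},\infty)$ only at a marginal point.

Put $b^{2}=\alpha^{2}+\beta^{2}$, so that
$\eta+\xi^{2}=b^{2}-a^{2}\cos^{2}\theta_{o}$. For $\eta>0$ we have
$a^{2}(u_{+}-u_{-})\leq\eta+\xi^{2}+a^{2}$ and so
$G\geq\pi/\sqrt{b^{2}+a^{2}}$. As $b\rightarrow\infty$, the coefficients of
$b^{-4}R(bz)$ tend uniformly to those of $z^{4}-z^{2}$, which gives $T=O(1/b)$.
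Thus $N$ is bounded outside a large disk, and $N\leq CT+1$ inside it.

Near a non-marginal point of the disk, at most two roots $z_{1},z_{2}$ of the
quintic can approach any one point of $[r_{t},\infty)$. On a bounded interval,
$\int|(r-z_{1})(r-z_{2})|^{-1/2}dr\leq C(1+|\log|z_{1}-z_{2}||)$. Also
$|z_{1}-z_{2}|^{2}\geq c|D|$, where $D(\alpha,\beta)$ is the discriminant of the
quintic. By compactness, $T\leq C(1+|\log|D||)$ on the disk with the
neighborhoods removed, so $N\geq n$ requires $|D|\leq Ce^{-cn}$ there. The
polynomial $D$ is not identically zero, because for $\beta\rightarrow\infty$ two
roots of $R$ tend to $\pm\infty$ and the others to the distinct zeros of
$\Delta$. Let $d$ be its degree. Factorizing $D$ along parallel lines of generic
direction shows that $|D|\leq\delta$ on a length $O(\delta^{1/d})$ of each line.
This proves the assertion, and with it the case $B_{*}<0$ of Result 1.

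We also need to know that $G$ is regular at a marginal point. The existence of a
positive root of $R$ requires $\eta>0$ or $\eta+\xi^{2}>a^{2}$, by
Eqn.(\ref{R}). Since the right side of Eqn.(\ref{polar}) is nonnegative at
$\theta_{o}$, either $\eta_{*}>0$, or else $\theta_{o}=\pi/2$,
$B_{*}=\eta_{*}=0$ and $\xi_{*}^{2}>a^{2}$. In both cases
$u_{-*}<0\leq u_{+*}$, so $G$ is analytic and positive there, and almost all
neighboring rays have $\eta>0$.

Next, we derive \textit{the law that replaces Eqn.(\ref{bozza}) near a marginal
point}. Put $y=r-r_{t}$. For $(\xi,\kappa)$ near $(\xi_{*},\kappa_{*})$ we can
factor
\begin{equation}
R=\left[(y-s)^{2}-\epsilon\right]S(r),\qquad s_{*}=\epsilon_{*}=0,\qquad S_{*}=k,
\label{factor}
\end{equation}
with analytic coefficients, because the two quadratic factors are coprime at the
marginal orbit. As $R$ has no cubic term, $S^{\prime}=2(r+r_{t}+s)$, and so $S>0$
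for all $r\geq r_{t}$. Varying Eqns.(\ref{R}) and (\ref{factor}) about the
marginal orbit, we get
\begin{align}
\delta R(r_{t})&=-2aP_{*}\delta\xi-\Delta_{*}\delta\kappa=-k\,\delta\epsilon,
\nonumber\\
\delta R^{\prime}(r_{t})&=-4ar_{t}\delta\xi-2(r_{t}-1)\delta\kappa
=-2k\,\delta s-S_{*}^{\prime}\delta\epsilon.  \label{vary}
\end{align}
The two determinants have moduli $4ar_{t}\Delta_{*}$ and $2k^{2}$. Hence
$(s,\epsilon)$ can replace $(\xi,\kappa)$ as coordinates. By Eqn.(\ref{screen}),
$d\xi\,d\kappa=2|\beta|\sin\theta_{o}\,d\alpha\,d\beta$. The screen area, with
both signs of $\beta$ counted, is therefore
\begin{equation}
dA=\frac{k^{2}\left[1+O(\rho)\right]}{2ar_{t}\Delta_{*}\sin\theta_{o}}\,
\frac{ds\,d\epsilon}{\sqrt{B}}\quad(B>0),\qquad
\rho\equiv|s|+|\epsilon|^{1/2}.  \label{area}
\end{equation}
Reflected rays fill the sector $\epsilon>[\min(s,0)]^{2}$ and transmitted rays
the sector $\epsilon<[\min(s,0)]^{2}$. The common boundary consists of the Kerr
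arc ($\epsilon=0$, $s>0$) and the throat arc ($\epsilon=s^{2}$, $s<0$).

Let $y_{0}=r_{0}-r_{t}$ and $h(y;s,\epsilon)=w/\sqrt{S}$, so that
$h_{*}=w_{*}/\sqrt{k}$, and define
\begin{equation}
Q(y)=y\left[(y-s)^{2}-\epsilon\right],\qquad
I(s,\epsilon)=\int_{y_{0}}^{\infty}\frac{dy}{\sqrt{Q}},\qquad
I(\sigma^{2}s,\sigma^{4}\epsilon)=\frac{I(s,\epsilon)}{\sigma}\quad(\sigma>0).
\label{I}
\end{equation}
If $Q$ has real roots $e_{1}>e_{2}>e_{3}$, put $L=e_{1}-e_{3}$ and
$m=(e_{2}-e_{3})/L$. If $\epsilon<0$, put $L=\sqrt{s^{2}-\epsilon}$ and
$m=(1+s/L)/2$. In either case $\rho/2\leq L\leq2\rho$, and the standard reduction
\cite{BF} gives $I=2K(m)/\sqrt{L}$. We claim that, uniformly in the direction of
approach,
\begin{equation}
T=\frac{4h_{*}K(m)}{\sqrt{L}}+T_{0}+O(\rho I),\qquad
T_{0}=2\int_{0}^{\infty}\frac{h(y;0,0)-h_{*}}{y^{3/2}}\,dy.  \label{law}
\end{equation}
Indeed $T=2\int_{y_{0}}^{\infty}h\,dy/\sqrt{Q}$, and $h$ is bounded together with
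its first derivatives. Replacing $h$ by $h(y;0,0)$ costs $O(\rho I)$. The
constant $h_{*}$ then gives the first term. The remainder
$h(y;0,0)-h_{*}=O(\min(y,1))$ contributes $O(\rho I)$ from $y<2\rho$. For
$y>2\rho$ we have $Q^{-1/2}=y^{-3/2}[1+O(\rho/y)]$, so that range contributes
$T_{0}+O(\sqrt{\rho})$. Finally $\sqrt{\rho}=O(\rho I)$, because $K\geq\pi/2$.

The same argument applies to the static wormhole with $\lambda^{2}=1/2$, which
provides a check. There $\widehat{\alpha}+\pi=bT$, $b_{m}h_{*}=1$,
$\epsilon\simeq6(b/b_{m}-1)$ and $s=O(\epsilon)$. The coefficient of
$|b/b_{m}-1|^{-1/4}$ is then $2\sqrt{2}\,K(1/2)/6^{1/4}\simeq3.3507$ for
reflected rays and $\sqrt{2}$ times this for transmitted rays. These are the
value and the ratio inferred numerically in \cite{Tsu26}.

We turn to \textit{the areas}. Let $V_{\pm}$ be the area of the set $I>1$ in
each sector of the whole $(s,\epsilon)$ plane. By the scaling in Eqn.(\ref{I}),
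the set $I>\Lambda$ has area $V_{\pm}\Lambda^{-6}$. For real roots
$y_{1,2}=s\pm\sqrt{\epsilon}$ we have
$ds\,d\epsilon=\frac{1}{2}(y_{1}-y_{2})\,dy_{1}dy_{2}$ and
$dy_{1}dy_{2}=L\,dL\,dm$. For $\epsilon<0$ we have $s=L(2m-1)$ and
$\epsilon=s^{2}-L^{2}$. Thus
\begin{equation}
ds\,d\epsilon=\frac{1}{2}\,v\,L^{2}dL\,dm,\qquad
v=\begin{cases}
1-m, & e_{3}=0\ \text{(reflected)},\\
1, & e_{2}=0\ \text{(reflected)},\\
m, & e_{1}=0\ \text{(transmitted)},\\
8, & \epsilon<0\ \text{(transmitted)},
\end{cases}  \label{measure}
\end{equation}
with $L>0$ and $0<m<1$ in each case. Integrating over $L<4K^{2}$,
\begin{equation}
V_{+}=\frac{32}{3}\int_{0}^{1}(2-m)K^{6}dm,\qquad
V_{-}=\frac{32}{3}\int_{0}^{1}(8+m)K^{6}dm.  \label{V}
\end{equation}

The two sectors are related by the classical Landen transformation. The map
$(s,\epsilon)\mapsto(s^{\prime},\epsilon^{\prime})=(-2s,4s^{2}-4\epsilon)$ takes
the reflected sector onto the transmitted one, and its Jacobian is $8$. It also
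preserves $I$. To see this, let $Y=Q(y)/y^{2}=y-2s+(s^{2}-\epsilon)/y$, which
increases from $0$ to $\infty$ on $y>y_{0}$. Then
\begin{equation}
(Y-s^{\prime})^{2}-\epsilon^{\prime}=y^{2}\left(\frac{dY}{dy}\right)^{2},\qquad
\frac{dY}{\sqrt{Y[(Y-s^{\prime})^{2}-\epsilon^{\prime}]}}=\frac{dy}{\sqrt{Q}}.
\end{equation}
Consequently $V_{-}=8V_{+}$. Comparison with Eqn.(\ref{V}) gives
$\int_{0}^{1}mK^{6}dm=8J/9$, and so
\begin{equation}
V_{+}=\frac{320}{27}J,\qquad V_{-}=8V_{+}.  \label{eight}
\end{equation}

The value of $J$ follows by the modular method of \cite{RWZ}. In terms of theta
constants with nome $e^{-\pi t}$, one has $m=\vartheta_{2}^{4}/\vartheta_{3}^{4}$,
$K=\pi\vartheta_{3}^{2}/2$ and $dm/dt=-\pi m\vartheta_{4}^{4}$. Hence
$mK^{6}|dm|=4\pi^{7}\mathcal{F}(t)\,dt$, where
$\mathcal{F}=q\prod_{l\geq1}(1-q^{l})^{8}(1-q^{2l})^{8}=\sum c_{l}q^{l}$ and
$q=e^{-2\pi t}$. Using $\mathcal{F}(1/2t)=16t^{8}\mathcal{F}(t)$, we obtain
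\begin{equation}
J=36\pi^{7}\int_{0}^{\infty}t^{6}\mathcal{F}\,dt
=\frac{405}{2}\sum_{l\geq1}\frac{c_{l}}{l^{7}}
=\frac{405}{2}\left(1-\frac{8}{2^{7}}+\frac{12}{3^{7}}+\frac{64}{4^{7}}
-\frac{210}{5^{7}}-\dots\right)\simeq191.3.
\end{equation}

To pass from $V_{\pm}$ to $A_{n}^{\pm}$ we must control the thin strips along the
two arcs. Since $K(m)\leq C+\frac{1}{2}|\log(1-m)|$, Eqn.(\ref{measure}) implies
\begin{equation}
\text{area}\left\{(s,\epsilon):\ \rho_{1}<\rho\leq2\rho_{1},\ I>\Lambda\right\}
\leq C\rho_{1}^{3}\exp\left(-c\Lambda\sqrt{\rho_{1}}\right).  \label{tail}
\end{equation}
Let $B_{*}>0$. Near a marginal point, $N\geq n$ requires $I\geq cn$ by
Eqn.(\ref{law}). Summing (\ref{tail}) over $\rho_{1}=2^{l}/n$, $l\geq0$, shows
that the part of the set $I\geq cn$ with $\rho>1/n$ has area
$O(e^{-c\sqrt{n}})$. For $\rho\leq1/n$, Eqn.(\ref{law}) gives
$N=(2h_{*}/G_{*})\,I\,[1+O(1/n)]+O(1)$. The set $N\geq n$ therefore lies there
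between two sets $I>\Lambda$ with $\Lambda=(nG_{*}/2h_{*})(1\pm C/n)$, while the
density in Eqn.(\ref{area}) is constant up to a factor $1+O(1/n)$. The rest of
the screen contributes $O(e^{-cn})$, so
\begin{equation}
A_{n}^{\pm}=\frac{k^{2}V_{\pm}}{2ar_{t}\Delta_{*}\sqrt{B_{*}}\sin\theta_{o}}
\left(\frac{2h_{*}}{nG_{*}}\right)^{6}\left[1+O(n^{-1})\right].
\end{equation}
With Eqn.(\ref{eight}) and $h_{*}=w_{*}/\sqrt{k}$, this proves
Eqns.(\ref{main}) and (\ref{const}).

Now let $B_{*}=0$. We first check that
$B_{s}\equiv(\partial B/\partial s)_{*}\neq0$. Put
$Z=\xi_{*}/\sin\theta_{o}-a\sin\theta_{o}$, so that
$Z^{2}=P_{*}^{2}/\Delta_{*}$. For a variation of $s$ alone, Eqn.(\ref{vary})
gives $\delta\kappa=-2aP_{*}\delta\xi/\Delta_{*}$ with $\delta\xi\neq0$. Hence
$B_{s}=0$ would mean $Z=-aP_{*}\sin\theta_{o}/\Delta_{*}$, which forces
$\Delta_{*}=a^{2}\sin^{2}\theta_{o}$ and $P_{*}+aZ\sin\theta_{o}=0$. This is
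impossible, since $P_{*}+aZ\sin\theta_{o}=r_{t}^{2}+a^{2}\cos^{2}\theta_{o}$.

Rescale $s=\tilde{s}/n^{2}$, $\epsilon=\tilde{\epsilon}/n^{4}$ and
$\rho=\tilde{\rho}/n^{2}$. Then $n^{2}B\rightarrow B_{s}\tilde{s}$ and
$N/n\rightarrow2h_{*}I(\tilde{s},\tilde{\epsilon})/G_{*}$ almost everywhere.
Moreover $|\partial(n^{2}B)/\partial\tilde{s}|\geq c$, so the integral of
$|n^{2}B|^{-3/4}$ over $\tilde{\rho}\leq\rho_{1}$ is at most $C\rho_{1}^{9/4}$.
By H\"{o}lder's inequality, the integral of $|n^{2}B|^{-1/2}$ over any subset $E$
of that region is at most $C\rho_{1}^{3/2}(\text{area}\,E)^{1/3}$. This gives
uniform integrability on bounded regions. Together with (\ref{tail}), it also
makes the contribution of large $\tilde{\rho}$ uniformly small. We may thus take
the limit in Eqn.(\ref{area}):
\begin{equation}
\lim_{n\rightarrow\infty}n^{5}A_{n}^{\pm}
=\frac{k^{2}}{2ar_{t}\Delta_{*}\sin\theta_{o}}
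\iint\frac{d\tilde{s}\,d\tilde{\epsilon}}{\sqrt{B_{s}\tilde{s}}}.
\end{equation}
The integral is over the part of the sector where $B_{s}\tilde{s}>0$ and
$I>G_{*}/2h_{*}$. It is finite by the same bounds, and positive because each
sector meets both half planes arbitrarily near the origin. Result 1 is proved.

Next, we consider \textit{the images of a point source}. We follow rays back from
the observer and count azimuth in the reverse sense, so that Eqn.(\ref{azim})
keeps its form. We work near the marginal point with $\beta>0$, in the sector
appropriate to the side on which the source lies.

Eqn.(\ref{polar}) and the term $\xi/\sin^{2}\theta$ in Eqn.(\ref{azim}) describe
a particle on the unit sphere in the potential $-\frac{1}{2}a^{2}\cos^{2}\theta$.
This motion depends analytically on the screen point, even when it passes over a
pole. After a time $2G$ it repeats itself, rotated about the axis by an angle
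$\chi$ that is analytic modulo $2\pi$. Put $\omega=\chi+2G\Omega(r_{t})$, whose
starred value is the $\omega_{*}$ of Result 2. Since
$\cos^{2}\theta_{s}<u_{+*}$, the particle crosses $\theta=\theta_{s}$ with
$d\theta/d\tau\neq0$ at some time $\tau_{1}$ and azimuth $\varphi_{1}$, both
analytic in $(s,\epsilon)$. An image therefore occurs whenever, for an integer
$j$,
\begin{equation}
F_{1}\equiv T-2jG-\tau_{1}=0,\qquad
F_{2}\equiv j\omega+\varphi_{2}+W-\varphi_{s}=0\pmod{2\pi},  \label{lens}
\end{equation}
where $\varphi_{2}=\varphi_{1}+\Omega(r_{t})\tau_{1}$ and
\begin{equation}
W=\int_{y_{0}}^{\infty}\frac{y\,g\,dy}{\sqrt{Q}},\qquad
g=2h\,\frac{\Omega(r)-\Omega(r_{t})}{y},\qquad
g_{*}=2h_{*}\Omega_{*}^{\prime},\qquad
\Omega_{*}^{\prime}=-\frac{2ar_{t}}{\Delta_{*}}\neq0.  \label{W}
\end{equation}
Its order is $N=2j+O(1)$. Under a small displacement of the screen point, the
final polar angle changes by $(d\theta/d\tau)\,dF_{1}$, and the final azimuth by
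$dF_{2}$ plus a multiple of $dF_{1}$. Hence
\begin{equation}
\mu^{-1}\leq C\left|\frac{\partial(F_{1},F_{2})}{\partial(s,\epsilon)}\right|.
\label{mu}
\end{equation}

To find the limit of Eqn.(\ref{lens}), substitute $y=y_{0}+x^{2}$ and write
$Q=x^{2}p(x^{2})$. Inside the sector, $p$ is a monic quadratic, positive on
$[0,\infty)$, whose coefficients are smooth in $(s,\epsilon)$. Then
\begin{equation}
T=4\int_{0}^{\infty}\frac{h\,dx}{\sqrt{p}},\qquad
W=2\int_{0}^{\infty}g\,dx
+2\int_{0}^{\infty}g\left[\frac{y_{0}+x^{2}}{\sqrt{p}}-1\right]dx.  \label{TW}
\end{equation}
Set $s=\tilde{s}/j^{2}$ and $\epsilon=\tilde{\epsilon}/j^{4}$, with
$(\tilde{s},\tilde{\epsilon})$ in a compact subset of the sector. The function
$g$ and its first derivatives are $O((1+y)^{-3/2})$. The first term of $W$ is
therefore a constant $W_{0}$ plus a remainder that is $O(j^{-2})$ together with
its first derivatives in $(\tilde{s},\tilde{\epsilon})$. In the other two
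integrals put $x=\tilde{x}/j$. This extracts the factors $j$ and $1/j$
respectively, and leaves integrands that are bounded, with their first
derivatives, by $C(1+\tilde{x})^{-2}$. Let
$d_{j}=j\omega_{*}+\varphi_{2*}+W_{0}-\varphi_{s}$. Dominated convergence gives
\begin{equation}
\frac{F_{1}}{j}\rightarrow2h_{*}I(\tilde{s},\tilde{\epsilon})-2G_{*},\qquad
j(F_{2}-d_{j})\rightarrow\Psi\equiv\omega_{s}\tilde{s}
+g_{*}I_{1}(\tilde{s},\tilde{\epsilon}),  \label{limit}
\end{equation}
uniformly with first derivatives. Here
$\omega_{s}=(\partial\omega/\partial s)_{*}$, and
$I_{1}=2\int_{0}^{\infty}[(y_{0}+x^{2})/\sqrt{p}-1]\,dx$ scales as
$I_{1}(\sigma^{2}s,\sigma^{4}\epsilon)=\sigma I_{1}(s,\epsilon)$.

The first limit vanishes on the curve $\Gamma$ defined by $I=G_{*}/h_{*}$. Each
orbit of the scaling in the sector meets $\Gamma$ exactly once, and $I$ diverges
on the boundary. So $\Gamma$ is connected, and its two ends run to infinity along
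the Kerr arc and the throat arc. We claim that $\Psi$ is unbounded on $\Gamma$.
Take $\rho=1$, and let $y_{d}=s$ near the Kerr arc and $y_{d}=0$ near the throat
arc. Then $I_{1}-y_{d}I=\int_{y_{0}}^{2}(y-y_{d})\,dy/\sqrt{Q}+O(1)$. This is
bounded, because near the merging roots the integrand is dominated by a constant
times $|y-s|/\sqrt{(y-s)^{2}-\epsilon}$ or $\sqrt{y/(y-y_{1})}$, and these have
bounded integrals. By scaling, $I_{1}=y_{d}I+O(\sqrt{\rho})$ near either arc.
Along $\Gamma$ we thus have
\begin{equation}
\Psi=\begin{cases}
(\omega_{s}+2G_{*}\Omega_{*}^{\prime})\,\tilde{s}+O(|\tilde{s}|^{1/2}),
& \tilde{s}\rightarrow+\infty,\\
\omega_{s}\,\tilde{s}+O(|\tilde{s}|^{1/2}), & \tilde{s}\rightarrow-\infty.
\end{cases}
\end{equation}
Frame dragging makes $\Omega_{*}^{\prime}$ nonzero, so the two slopes cannot both
vanish. Hence $\Psi(\Gamma)$ contains a half line. We take it to be
$[z_{0},\infty)$ with $z_{0}>0$; the other case differs only by signs.

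Suppose that $\omega_{*}/2\pi$ is irrational, and let $\nu$ be the denominator of
one of its continued fraction convergents. The angles $j\omega_{*}$ with
$\nu\leq j<2\nu$ lie within $2\pi/\nu$ of the vertices of a regular $\nu$-gon,
one for each vertex. They therefore come within $3\pi/\nu$ of any given angle.
For one such $j$, after subtracting the same multiple of $2\pi$ from $d_{j}$ and
$F_{2}$, we have $|d_{j}+(z_{0}+4\pi)/\nu|\leq3\pi/\nu$. Thus, for infinitely
many $j$,
\begin{equation}
z_{0}+\pi\leq-jd_{j}\leq2z_{0}+14\pi.  \label{dioph}
\end{equation}
Choose a compact piece of $\Gamma$ with $\Psi=z_{0}$ at one end and
$\Psi=2z_{0}+15\pi$ at the other. Thicken it into a curvilinear rectangle by the
scalings with $|\sigma-1|\leq\delta$, where $\delta$ is small. For large $j$
obeying (\ref{dioph}), Eqn.(\ref{limit}) shows that $F_{1}$ has opposite signs on
the sides $\sigma=1\pm\delta$, and that $F_{2}$ has opposite signs on the other
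two sides. By the Poincar\'{e}-Miranda theorem, two continuous functions with
this property have a common zero in the rectangle. This zero is an image. At it,
again by Eqn.(\ref{limit}),
\begin{equation}
\frac{\partial(F_{1},F_{2})}{\partial(s,\epsilon)}
=j^{6}\,\frac{\partial(F_{1}/j,\,jF_{2})}{\partial(\tilde{s},\tilde{\epsilon})}
=O(j^{6}).
\end{equation}
With (\ref{mu}), this proves part (i) of Result 2.

For part (ii), it suffices to show that the analytic function $\omega_{*}$
(modulo $2\pi$) is not constant on $r_{1}<r_{t}<r_{2}$, since it then takes each
value at isolated points only. Take
$\chi=\int_{0}^{2G}\xi\,d\tau/\sin^{2}\theta$ for $\xi\neq0$. As
$\xi\rightarrow0^{\pm}$, each of the two passages near a pole contributes
$\pm\pi$ (cf.\ \cite{Teo}), so $\omega_{*}-2\pi\,\mathrm{sgn}\,\xi_{*}$ is a
continuous branch. At the two ends put $\zeta_{i}=\sqrt{r_{i}}>1$. With the upper
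sign for $i=1$, the conditions (\ref{star}) and $\eta_{*}=0$ give
\begin{equation}
2a=\pm\zeta_{i}(3-\zeta_{i}^{2}),\qquad \xi_{*}=a\pm\zeta_{i}^{3},\qquad
G_{*}=\frac{\pi}{\sqrt{3}\,\zeta_{i}^{2}},\qquad
\omega_{*}=\pm2\pi f(\zeta_{i}),\qquad
f(\zeta)=\frac{2\zeta}{\sqrt{3}\,(\zeta^{2}-1)}.
\end{equation}
The end values of the branch therefore differ by
$2\pi[f(\zeta_{1})+f(\zeta_{2})-2]$. Eliminating $a$, we find
$(\zeta_{1}+\zeta_{2})^{2}+3(\zeta_{2}-\zeta_{1})^{2}=12$, so the mean of
$\zeta_{1}$ and $\zeta_{2}$ is less than $\sqrt{3}$. As $f$ is convex and
decreasing on $\zeta>1$, it follows that
$f(\zeta_{1})+f(\zeta_{2})>2f(\sqrt{3})=2$. The branch is thus not constant.

For part (iii), note that by Sard's theorem almost no source lies on a caustic.
By a change of variables, the total magnification of the images with $N\geq n$,
integrated over source directions, is at most $A_{n}^{\pm}\leq Cn^{-6}$. For
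$n=2^{l}$, this total can exceed $l^{2}n^{-6}$ only on a solid angle of at most
$C/l^{2}$. These solid angles have a finite sum, so by the Borel-Cantelli lemma
almost every direction is exceptional for only finitely many $l$. The total is
nonincreasing in $n$, and the bound follows for all $n$. Result 2 is proved.

Finally, the function $\widehat{\Delta}$ entered only through $r_{t}$ and $w$, and
we used only that $w/\sqrt{r}$ is a smooth positive function of $1/r$ on
$[0,1/r_{t}]$. Both results therefore also hold for the rotating Simpson-Visser
wormhole \cite{MFL} with $0<a<M$. It has the form (\ref{metric}) with
$\widehat{\Delta}=(1-r_{t}^{2}/r^{2})\Delta$, so that $w_{*}^{2}=r_{t}/2$, and
$r_{t}$ replaces $\lambda$ as the free parameter. The exponent $6$ and the ratio
$8$ are the same. All these statements concern geometric optics as
$n\rightarrow\infty$ at fixed parameters. They are not uniform as
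$a\rightarrow0$ or $B_{*}\rightarrow0$, and they do not give the brightness of
the first few rings.

\end{document}
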